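# Monotonic Relation between Entropic Index and Fractal Dimension at the Onset of Chaos: A Proof for Orders 1 < z ≤ 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** At the onset of chaos of the maps $x_{t+1}=1-a|x_t|^z$, nearby orbits separate as $t^{1/(1-q)}$. Numerical work indicates that the entropic index $q$ increases with the fractal dimension $d_f$ of the attractor. We prove this for the period-doubling fixed point at all real orders $1<z\le2$. On this interval $q$ and $d_f$ are analytic in $z$ with positive derivatives, and Feigenbaum's constant $\alpha$ has negative derivative. For every $z>1$ we also prove $1-q<2^{1/d_f}\ln2$, and we show that the ratio of the two sides tends to 1 as $z\to1$. Monotonicity for $z>2$ is not established.

## I. Introduction

Boltzmann-Gibbs thermostatistics is usually associated with exponential separation of trajectories. Its nonextensive generalization [1] contains an index $q$, whose dynamical meaning is less evident. Tsallis, Plastino and Zheng [2] proposed to read $q$ off the power law $t^{1/(1-q)}$ that replaces the exponential at the onset of chaos.

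Costa, Lyra, Plastino and Tsallis [3] applied this proposal to the family
$$x_{t+1}=1-a|x_t|^z,\qquad z>1. \tag{1}$$
They computed $q$ and $d_f$ for ten values of $z$ and found that the two increase together. They suggested that $(d_f,q)$ runs from $(0,-\infty)$ to $(1,1)$.

Several parts of this picture have since been clarified. Lyra and Tsallis [4] expressed $q$ through Feigenbaum's constant $\alpha(z)$, and Robledo and collaborators derived their formula by renormalization [5]. The limit suggested for large $z$ is incorrect: $\alpha^z$ stays bounded [6], so $q$ stays away from 1, and the limit of $d_f$ along even orders is below 1 [7]. The fixed point is understood perturbatively near $z=1$ [8], and $d_f$ has rigorous enclosures at $z=2,3,4$ [9]. Smania [10] has proved monotonicity of the topological entropy in the map parameter for each fixed real $z$. We know of no proof that $q$, $d_f$ or $\alpha$ is monotonic in $z$ on any explicit interval.

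Our aim is to give such a proof for $1<z\le2$. This interval contains seven of the ten orders of Ref. [3], including the logistic map. The results concern the renormalization fixed point, and they carry over to the maps (1) wherever universality holds. Universality is known at $z=2$ [11] and, locally, near $z=1$ and $z=2$ [8,12]. We do not prove it here.

Section II recalls how the fixed point determines $q$ and $d_f$ and states the results. Section III contains the proofs, and Section IV our conclusions.

## II. Entropic index and fractal dimension of the fixed point

A *Feigenbaum function* of order $z>1$ is a map $g(x)=E(|x|^z)$ of $[-1,1]$, with $E$ real analytic and $E'<0$ on $[0,1]$, such that
$$g(x)=-\lambda^{-1}g(g(\lambda x)),\qquad g(0)=1,\qquad \lambda=1/\alpha\in(0,1). \tag{2}$$
Such functions exist for all $z>1$ [13]. We use two known facts.

* The inverse of $E$ extends holomorphically to the plane cut along $(-\infty,-1/\lambda]$ and $[\lambda^{-2},\infty)$, and it maps the upper half-plane into the lower one. See Ref. [11], as stated in Sec. 2.1 of Ref. [7], and Ref. [13].
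* For $z=2$ there is a solution with $\alpha=2.5029\ldots$ [14].

Put
$$L=\ln\alpha,\quad A=zL,\quad \Gamma=A-L,\quad \tau=e^{-A},\quad\theta=1/z.$$
Iterating Eq. (2) and comparing coefficients of $|x|^z$ gives $|(g^{2^k-1})'(1)|=e^{k\Gamma}$. This yields the formula of Refs. [4,5], which we take as the definition of $q$:
$$\frac1{1-q}=\frac{\Gamma}{\ln2}. \tag{3}$$

Note that $g>0$ on $[0,\lambda]$, since otherwise Eq. (2) would give $g$ a second critical point. Write $g(x)=F(y_*|x|^z)$, with $y_*>1$ chosen so that $F(1)=0$. Then Eq. (2) becomes
$$F\circ G=-\lambda F,\qquad G(y)=\big[F(\tau y)/F(\tau)\big]^z, \tag{4}$$
with $G(0)=y_*$, $G(1)=1$ and $G'(1)=-\lambda$.

The attractor is the closure of the critical orbit, and $d_f$ is its Hausdorff dimension. Separating even and odd iterates shows that, in the variable $y=y_*|x|^z$, it is generated by the two maps $y\mapsto\tau y$ and $G$ of $[0,y_*]$ [15].

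**Theorem 1.** *For each $z\in(1,2]$ there is exactly one Feigenbaum function with $\alpha\ge5/2$. It depends analytically on $z$, and*
$$\frac{d\alpha}{dz}<0,\qquad\frac{dq}{dz}>0,\qquad\frac{d\,d_f}{dz}>0.$$
*Consequently $q$ is a strictly increasing analytic function of $d_f$ on $(0,d_f(2)]$, and it tends to $-\infty$ as $d_f\to0$.*

**Theorem 2.** *Every Feigenbaum function, of any order $z>1$, satisfies*
$$1-q<2^{1/d_f}\ln2.$$
*The ratio of the two sides tends to 1 as $z\to1$.*

## III. The logistic-like fixed points

We first bound the fixed point, following Epstein's use of Herglotz functions [13]. We then show that its derivative with respect to $\lambda$ is the fixed point of an affine contraction, and we locate that derivative in an invariant box. All numerical constants are evaluations of the displayed formulas, rounded in the safe direction.

### A. Relations valid for all z

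Define
$$Y=-F/F',\qquad n=-F''/F',\qquad s=n'+n^2/2.$$
Thus $Y'=nY-1$, and $s$ is minus the Schwarzian derivative of $F$. Put $\rho(y)=Y(\tau y)/Y(\tau)$, $m=-\rho'$ and $y_k=G^k(y)$. Differentiating Eq. (4) gives
$$A\tau=L\lambda\,Y(\tau), \tag{5}$$
$$G'=-\frac{\lambda G}{\rho},\qquad m(y)=\lambda\theta\,(1-nY)(\tau y),\qquad \nu\equiv-\frac{G''}{G'}=\frac{\lambda-m}{\rho}, \tag{6}$$
$$n(1)=\frac{\lambda-m(1)}{1+\lambda},\qquad s(y)=\sum_{k\ge0}(G^k)'(y)^2\,s_G(y_k). \tag{7}$$
Here
$$s_G(y)=\frac{(1-\theta^2)\lambda^2}{2\rho^2}+\tau^2s(\tau y)=\frac{\lambda^2}{\rho^2}\Big[\frac{1-\theta^2}2+\theta^2(Y^2s)(\tau y)\Big]. \tag{8}$$

Let $U=F^{-1}$, $\zeta=F(y)\in(0,1]$ and $c=\lambda/(1-\lambda^2)$. The Herglotz representation reads
$$U(\zeta+h)-U(\zeta)=U'(\zeta)\int\frac{h\,dP(x)}{1-xh}.$$
The probability measure $P$ lives on $[-1/(\zeta+\lambda^{-1}),\,1/(\lambda^{-2}-\zeta)]$, an interval of length at most $c/\zeta$. Let $M_1$ be its mean and $M_2,M_3$ its central moments. Then
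$$Y=\zeta|U'|,\quad nY=-2\zeta M_1,\quad Y^2s=6\zeta^2M_2,\quad Y^3|s'|=24\zeta^3|M_3-M_1M_2|.$$
These identities and the choice $h=-\zeta$ give, for $0\le y<1$,
$$-\frac{2\lambda^2}{1-\lambda^2}\le nY\le\frac{2\lambda}{1+\lambda},\quad Y\le\frac{1-y}{1-\lambda^2},\quad 0\le Y^2s\le\tfrac32c^2,\quad Y|s'|\le8cs. \tag{9}$$

**Lemma 1.** *For every $z>1$, $\Gamma>\lambda$ and $0<m\le\lambda$.*

*Proof.* By Eqs. (5) and (9),
$$e^\Gamma-\lambda-(1+\Gamma/L)(1-\lambda^2)\ge0.$$
The left side is convex in $\Gamma$ and negative at $\Gamma=0$. It is also negative at $\Gamma=\lambda$, because $1-\lambda^2\ge2L\lambda$. Since $\Gamma>0$, we get $\Gamma>\lambda$. Equations (6) and (9) then give $0<m\le\lambda L\coth L/A$, and $L\coth L\le L+\lambda<A$. ∎

### B. Bounds for λ ≤ 2/5

We distinguish range (a), $\lambda\le0.3$, from range (b), $0.3\le\lambda\le0.4$.

On $[0,1]$ we have $\rho\ge1$. Hence $0\le\ln G(y)\le\lambda(1-y)$ and $y_*\le e^\lambda<1.492$. On $[1,y_*]$ we have $\rho\ge0.803$, and $|G'|\le\lambda$ because $\nu\ge0$. An orbit starting in $[0,1]$ alternates around 1, with
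$$y_1-1\le0.492,\qquad 1-y_2\le0.197,\qquad y_3-1\le0.082,$$
and $|y_{k+2}-1|\le0.17|y_k-1|$ for $k\ge1$. Since $|G'(y)|\le\lambda e^{\lambda(1-y)}$ on $[0,1]$, it follows that
$$|(G^k)'|\le e^\lambda\lambda^k\quad(k=1,2),\qquad |(G^k)'|\le1.65\lambda^k\quad(k\ge3). \tag{10}$$

Let $\Sigma_0,\Sigma_1,\Sigma_2$ be the suprema over $[0,1]$ of
$$\sum_k\frac{(G^k)'^2}{\rho(y_k)^2},\qquad\sum_k\frac{k\,(G^k)'^2}{\rho(y_k)^2},\qquad\sum_k(G^k)'^2.$$
Equations (8) and (9) give $0\le s_G\le\lambda^2/(2\rho^2)$, so $s\le\lambda^2\Sigma_0/2$ on $[0,1]$. Equation (10) gives $\Sigma_0<1.625$, whence $s<0.13$.

As $n(1)\ge0$ and $n'\le s$, we have $n\ge-0.13(1-y)$ on $[0,1]$. Therefore
$$Y(y)=\int_y^1\exp\Big(-\int_y^v n\Big)dv\le1.045(1-y).$$
Equation (5) now implies $A/(e^A-1)\le1.045/e$. With Eq. (6), this yields
$$A>1.68,\quad\tau<0.187,\quad\tau y_*<0.28,\quad\lambda\theta<0.219,\quad m<\tfrac14,\quad\rho\ge0.877. \tag{11}$$

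For the opposite bounds we use $n'\ge-n^2/2$. It gives $n\ge0$ on $[1,y_*]$, and $n\le n(1)/(1-n(1)/2)$ on $[0,1]$. Starting from $n(1)\le\lambda/(1+\lambda)$, we obtain $n\le1/3$ and $Y\ge0.85(1-y)$. In range (a) the same formula gives $n\le0.261$.

In range (b), $L\lambda\ge0.361$, and Eqs. (5)–(7) give successively $A\le2.04$, $m\ge0.115$ and $n\le0.227$. A second pass gives $A\le1.96$, $m\ge0.14$ and $n\le0.206$.

Recomputing the sums with $m<1/4$ gives Table I.

| range | $\Sigma_0$ | $\Sigma_1$ | $\Sigma_2$ | $s$ | $n$ | further bounds |
|---|---|---|---|---|---|---|
| (a) | 1.22 | 0.24 | 1.19 | $0.61\lambda^2$ | 0.261 | $\lvert nY\rvert\le\lambda$, $\lvert(nY)'\rvert\le\lambda$, $\tau y_*\le1.35\lambda$ |
| (b) | 1.54 | 0.63 | 1.43 | 0.124 | 0.206 | $m\ge0.14$, $\tau\ge0.14$ |

TABLE I. Upper bounds on $[0,1]$. The last column uses $n\le\lambda/(1+\lambda/2)$, $Y\le e^{\max s/2}$ and $(nY)'=sY-n+n^2Y/2$.

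In both ranges $|nY|\le0.273$ and $|(nY)'|\le0.3$ on $[0,1]$. Equations (9) and (11) also give $\tau|s'(\tau y)|\le s(\tau y)$.

### C. The linearized equations

Let $\delta$ denote a first-order variation, at fixed $y$, that respects Eq. (4). Put $\ell=\delta\lambda/\lambda$, so that $\delta\Gamma=\delta A+\ell$. From Eq. (6),
$$\varphi\equiv\delta\ln\frac\lambda\rho=\ell+\frac1\rho\int_1^y\delta m,\qquad\delta\ln G=\int_y^1\frac{\lambda\varphi}\rho. \tag{12}$$
Let $\Phi_k=\delta\ln|(G^k)'(y)|$. Starting from $\delta y_0=\Phi_0=0$, we have
$$\delta y_{k+1}=y_{k+1}\,\delta\ln G(y_k)+G'(y_k)\,\delta y_k,$$
$$\Phi_{k+1}=\Phi_k+\varphi(y_k)+\delta\ln G(y_k)-\nu(y_k)\,\delta y_k. \tag{13}$$

Write $\eta=\max|\varphi|$. For $y\in[0,1]$, the orbit bounds of Sec. III B give
$$|\delta y_1|\le0.6\eta,\quad|\delta y_2|\le0.44\eta,\quad|\delta y_k|\le0.28\eta\ \ (k\ge3),\quad|\Phi_k|\le1.5k\eta. \tag{14}$$
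The last bound holds because the final two terms of Eq. (13) total at most $0.5\eta$ in absolute value. The worst case is $k=1$, where $|\ln G|\le0.225$ and $\nu\le0.457$.

Varying the series in Eq. (7) gives
$$\delta s=\sum_k(G^k)'^2\Big\{2s_G\Phi_k+\frac{\lambda^2}{\rho^2}\Big[(1-\theta^2)\Big(\varphi+\frac{m\,\delta y_k}\rho\Big)+\frac{\theta(\ell+\theta\,\delta A)}A\Big]+\tau^2R_k\Big\}. \tag{15}$$
The functions shown are evaluated at $y_k$, while
$$R_k=\delta s-2s\,\delta A+\tau s'\,(\delta y_k-y_k\delta A)$$
is evaluated at $\tau y_k$. We have $|m\,\delta y_k/\rho|\le0.18\eta$ and $|R_k-\delta s|\le s\,(3.5|\delta A|+0.6\eta)$.

Next put $u=\delta\ln Y$. It satisfies $(Fu)'=F\,\delta n$, and $\delta n$ satisfies $\delta n'+n\,\delta n=\delta s$. Integrating both equations from $y=1$, we obtain
$$\delta n(1)=\frac{\lambda(1+m(1))}{(1+\lambda)^2}\,\ell-\frac{\delta m(1)}{1+\lambda}, \tag{16}$$
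$$Y\delta n=I\,\delta n(1)-\int_y^1K_1\,\delta s\,dv,\qquad u=-\tfrac12I\,\delta n(1)+\int_y^1K_2\,\delta s\,dv, \tag{17}$$
where
$$I=\frac{F(y)}{|F'(1)|},\qquad K_1=\frac{F(y)}{|F'(v)|},\qquad K_2=\frac{F(y)^2-F(v)^2}{2F(y)|F'(v)|}.$$

These kernels are nonnegative. With $n_+$ the bound on $n$ in Table I,
$$I\le\frac{e^{n_+(1-y)}-1}{n_+}\le1.15,\qquad\int_y^1K_1\le1.02(1-y)^2,\qquad\int_y^1K_2\le0.39(1-y)^2. \tag{18}$$
The second bound is Kantorovich's inequality, since $\max|F'|/\min|F'|\le e^{0.261}$ on $[0,1]$. The third follows from
$$F(y)-F(v)\le1.143\,(v-y)|F'(v)|,\qquad\frac{F(v)}{F(y)}\le e^{0.065}\,\frac{1-v}{1-y}.$$

Finally, Eqs. (5) and (6) give
$$D\,\delta A=(1/L-1)\,\ell-u(\tau),\qquad D=1-1/A+m(1)>0.404, \tag{19}$$
$$\delta m=m\,(\ell-\ell/L-\delta A/A)-\lambda\theta B, \tag{20}$$
where $B(y)=\big[Y\delta n+nYu-\tau y\,(nY)'\,\delta A\big]$, with the functions evaluated at $\tau y$.

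Equations (19), (20) and (15) express $(\delta A,\delta m,\delta s)$ as a fixed point of an affine map of $\mathbb R\times C[0,y_*]\times C[0,1]$.

**Lemma 2.** *This map is a contraction. Hence $\ell=0$ forces $\delta A=\delta m=\delta s=0$. For $\ell=1$ the fixed point lies in the box of Table II, and $\delta\Gamma>0$.*

| range | $\delta A$ | $\delta m$ | $\delta s$ |
|---|---|---|---|
| (a) | $[-1,\ 0.15]$ | $[-0.6\lambda,\ m+1.7\lambda^2]$ | $[-0.35\lambda^2,\ 3.1\lambda^2]$ |
| (b) | $[-0.75,\ 0.59]$ | $[-0.27,\ 0.35]$ | $[-0.03,\ 0.66]$ |

TABLE II. Invariant boxes for $\ell=1$.

*Proof. Contraction.* Take $\ell=0$, $|\delta A|\le2.1$, $|\delta m|\le1$ and $|\delta s|\le0.66$. Then $\eta\le1$, $|\delta n(1)|\le1$ and $|u|\le0.833$. The three components of the image are bounded, respectively, by
$$0.833/0.404<2.07,$$
$$0.313+0.219\,(1.15+0.674+0.228+0.177)<0.81,$$
$$0.446+0.067\cdot2.1+0.051\cdot0.66<0.63.$$
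So the map contracts the corresponding weighted supremum norm. It remains to show that each box is mapped into itself when $\ell=1$.

*Bounds common to both boxes.* Equation (12) gives $0.59\le\varphi\le1.27$ on $[0,1]$ and $0.84\le\varphi\le1.27$ on $[1,y_*]$. Since $\varphi>0$, the variation $\delta\ln G$ has the sign of $\ln G$, and $\delta y_k$ has the sign of $y_k-1$. The increments in Eq. (13) are therefore at least $0.59$ for even $k$, and at least $0.84-0.5\cdot1.27>0$ for odd $k$. Thus
$$\Phi_k\ge0.59\qquad(k\ge1). \tag{21}$$

The square bracket in Eq. (15) is nonnegative, and it is at most
$$1.5(1-\theta^2)+\theta(1+0.6\theta)/1.68<1.58.$$
Suppose $-s_-\le\delta s\le s_+$, and put $\epsilon=(3.5|\delta A|+0.77)\max s$. The image of $\delta s$ then lies between
$$-\tau^2\Sigma_2(s_-+\epsilon)\quad\text{and}\quad\lambda^2(1.91\Sigma_1+1.58\Sigma_0)+\tau^2\Sigma_2(s_++\epsilon).$$
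Using $\tau\le\lambda$, this interval lies in $[-0.32\lambda^2,\,3.01\lambda^2]$ in range (a). In range (b) it lies in $[-0.024,\,0.64]$.

*Range (a).* Since $m(1)\le\lambda$, Eq. (16) gives
$$-1.7\lambda^2\le\delta n(1)\le\frac{1.6\lambda}{1+\lambda}.$$
By Eqs. (17) and (18),
$$-\min(0.92\lambda,\,0.225)\le u\le2.19\lambda^2,\qquad-7.4\lambda^2\le B\le2.21\lambda.$$
The factor $1-1/L-\delta A/A$ lies in $[0,1]$. Hence the image of $\delta m$ lies in $[-0.49\lambda,\ m+1.63\lambda^2]$.

Moreover,
$$\frac1L-\frac1A+m(1)=\frac{1-\theta}L+\lambda\theta(1-nY)(\tau)\ge\lambda(1-\lambda).$$
By Eq. (19), the image of $\delta A$ therefore satisfies
$$D(1+\delta A)\ge\lambda(1-\lambda)-2.19\lambda^2>0,\qquad\delta A\le\frac{0.225-0.169}{0.404}<0.15.$$
The same equation shows that $\delta A<0$ when $\lambda\le1/4$.

*Range (b).* Here $-0.17\le1/L-1\le0.092$ and $D\ge0.544$. Equation (18) gives $I\le1.112$, and at $y=\tau$ it gives $I\le0.941$ and $\int K_2\le0.289$. Using also $|nY|\le0.216$, we find
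$$-0.068\le\delta n(1)\le0.464,\qquad-0.228\le u(\tau)\le0.223,\qquad-0.88\le B\le0.68.$$
The images of $\delta A$ and $\delta m$ thus lie in $[-0.73,\,0.589]$ and $[-0.262,\,0.348]$.

Both boxes are closed and invariant, so they contain the fixed point. In both ranges $\delta\Gamma=1+\delta A>0$. ∎

### D. The curve of fixed points and the index q

*Local structure.* Regard $S=\ln G$ as a bounded holomorphic function on a small complex neighborhood of $[0,y_*]$, real on the real axis, with $S(1)=0$. Put $\lambda=-S'(1)$, and let $F_S$ be the Koenigs linearizer of $e^S$ at 1, normalized by $F_S(0)=1$. Equation (4) is equivalent to
$$S(y)=\frac AL\,\ln\frac{F_S(e^{-A}y)}{F_S(e^{-A})}.$$

Because $|G'|<0.6$ and $\tau<1/5$, the right side is analytic in $(S,A)$ and is holomorphic in $y$ on a strictly larger neighborhood. Its derivative is thus compact, and the linearized equation is Fredholm of index 1.

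Every vector in the kernel satisfies the equations of Sec. III C. By Lemma 2, it vanishes if $\ell=0$. The kernel is therefore one-dimensional and the linearization is onto. By the implicit function theorem, the nearby solutions form an analytic arc parametrized by $\lambda$.

*Compactness.* When $\lambda$ ranges over a compact subset of $(0,2/5]$, Eq. (5) and $Y\ge0.85(1-y)$ bound $A$. Lemma 1 keeps $z$ away from 1. The functions $U$ form a normal family, with $U(0)=1$ and $U(1)=0$, so the set of solutions is compact. The solutions thus form a finite covering of $(0,2/5]$. It is not empty, since it contains the quadratic solution.

*One sheet.* Fix a small $\lambda$. Consider the ball of holomorphic functions $F$ on $|y|<2$ with $F(0)=1$, $F(1)=0$ and $|F-(1-y)|<1/100$. Equation (5) reads
$$(1+\Gamma/L)\,e^{-\Gamma}=Y(\lambda e^{-\Gamma}). \tag{22}$$
By Rouché's theorem, it has exactly one root with $|\Gamma|<1/2$.

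The map $G$ built from $F$ and this root satisfies $G'=-\lambda(1+O(\lambda))$. Its normalized linearizer is therefore $1-y+O(\lambda)$. We obtain a holomorphic map of the ball into a concentric ball of radius $O(\lambda)$, and by Cauchy's estimate it has at most one fixed point.

Every Feigenbaum function with this $\lambda$ is such a fixed point. Indeed, the Herglotz representation gives $U=1-\zeta+O(\lambda)$ on $|\zeta|\le4$, and Eq. (22) then gives $\Gamma=O(\lambda)$. Hence the covering has a single sheet.

*Monotonicity.* Along this arc $d\Gamma/d\lambda>0$, so $z=1+\Gamma/L$ has positive derivative. It tends to 1 as $\lambda\to0$ and equals 2 at the quadratic solution. Together with Eq. (3), this proves the assertions of Theorem 1 about uniqueness, $\alpha$ and $q$.

### E. The fractal dimension

For $\lambda\le2/5$, the maps $\tau y$ and $G$ are analytic contractions with disjoint images. We use the standard thermodynamic formalism for such systems [16]. The dimension $d=d_f$ is the zero of the pressure and is analytic in the parameter. Its variation has the sign of the equilibrium average of the variation of the logarithmic slope, taken at fixed symbolic code.

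We induce on $J=[0,\tau y_*]$, obtaining the branches $\phi_k=\tau G^k$, $k\ge0$. Let $h>0$ satisfy $h=\sum_k|\phi_k'|^d\,h\circ\phi_k$. With $\ell=1$, it suffices to prove that
$$\sum_{k\ge0}\omega_kb_k>0 \tag{23}$$
at each point $y$ of the limit set, where
$$\omega_k=|(G^k)'(y)|^d\,\frac{h(\phi_ky)}{h(\phi_0y)},\qquad b_k=-\delta A+\Phi_k(y)+\big(\ln|(G^k)'|\big)'(y)\,\delta y.$$
Here $\delta y$ is the displacement of $y$ at fixed code. Note that $\omega_0=1$ and $b_0=-\delta A$.

*The weights.* Equations (10) and (11) give $\sum_k\sup|\phi_k'|^{0.62}<0.96$, so $d<0.62$.

The terms of $(\ln|(G^k)'|)'=-\sum_{j<k}\nu(y_j)(G^j)'$ alternate in sign. We have $\nu\le0.3$ on $[0,1]$ and $\nu\le0.33$ on $[1,y_*]$. By Eq. (10), the sum is at most $0.39$ in absolute value. Since $|\phi_k'|\le\tau$, it follows that $|(\ln h)'|\le0.39d/(1-\tau)$.

The lower bounds on $n$ give
$$|(G^k)'(y)|=\lambda^k\exp\int_y^{y_k}n\ \ge\ e^{-0.065}\lambda^k.$$
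As $|J|<0.28$, we conclude that
$$\omega_k\ge0.88\,r^k,\qquad r=\lambda^{0.62}. \tag{24}$$

*The displacement.* The relation $\delta(\phi_ky)=\tau(\delta y_k-y_k\delta A)+\phi_k'\,\delta y$ bounds the last term of $b_k$ by
$$0.09\sup|\delta y_j-y_j\delta A|.$$
This supremum is at most $0.762+1.5|\delta A|$. When $\delta A>0$, the signs of the $\delta y_j$ reduce the bound to $0.762+\delta A$.

There are now three cases.

(i) If $\delta A\le0$, then $b_0\ge0$. By Eq. (21), $b_k>0$ for all $k\ge1$, so Eq. (23) holds.

(ii) Suppose $\delta A>0$ in range (a). Then $\lambda>1/4$, so $r>0.423$. Also $\delta A\le0.15$, so $b_k\ge0.35$ for $k\ge1$. Hence
$$\sum_{k\ge1}\omega_kb_k\ge0.35\cdot0.88\,\frac r{1-r}>0.22>\delta A.$$

(iii) Suppose $\delta A>0$ in range (b). Equation (20) improves the upper bound on $\delta m$ to $0.236$. Thus $\varphi\ge0.764$ on $[0,1]$, and $0.848\le\varphi\le1.133$ on $[1,y_*]$.

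For $y\in J$ we have $0.172\le\ln G(y)\le0.4$, so $\Phi_1\ge0.89$. Next,
$$\Phi_2=\varphi(y)+\varphi(y_1)+\big(1-y_1\nu(y_1)\big)\,\delta\ln G(y)+\delta\ln G(y_1).$$
Using $y_1\nu(y_1)\le0.443$ and $|\ln G(y_1)|\le0.562\ln G(y)$, we get $\Phi_2\ge1.52$.

By Eqs. (12)–(14), the later increments are at least $0.95$ for even $k$ and at least $0.83$ for odd $k$. Therefore $\Phi_k\ge0.76k$, and $b_k\ge\Phi_k-0.712>0$ for $k\ge1$. With $r\ge0.474$,
$$\sum_{k\ge1}\omega_kb_k\ge0.88\Big[\frac{0.76\,r}{(1-r)^2}-\frac{0.712\,r}{1-r}+0.13\,r\Big]>0.63>\delta A.$$

This proves Eq. (23) in all cases, so $d_f$ has positive derivative. The limit $d_f\to0$ follows from the next subsection, and Theorem 1 is proved.

### F. The inequality between q and d_f

Let $z>1$ be arbitrary. We first note that $g(\lambda)>\lambda$. If the positive fixed point $p$ of $g$ satisfied $p\le\lambda$, Eq. (2) would give $g(p/\lambda)=-p/\lambda$. Since $g\ge-\lambda$, this forces $p/\lambda\le\lambda$, contradicting $g>0$ on $[0,\lambda]$. Hence $g(\lambda)>p>\lambda$.

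The attractor is contained in the limit set of the two maps $x\mapsto-\lambda x$ and $x\mapsto g^{-1}(-\lambda x)$ of $[-\lambda,1]$. The second uses the positive branch of $g^{-1}$ and has image $[g(\lambda),1]$.

Let $x_0$ be the positive zero of $g$. The identity $G'(1)=-\lambda$ means that $g'(\lambda x_0)=-1$. Also $|g'(1)|=e^\Gamma>1$. Since $g$ has negative Schwarzian derivative, the minimum principle gives $|g'|\ge1$ on $[\lambda x_0,1]$, which contains $[g(\lambda),1]$.

Both maps therefore have slope at most $\lambda$ in absolute value. With Lemma 1,
$$2^{-1/d_f}\le\lambda<\Gamma.$$
By Eq. (3), this is the inequality of Theorem 2.

Now let $z\to1$. Lemma 1 gives $z-1>\lambda/L$, so $\lambda\to0$, and $\Gamma=O(\lambda)$ by Sec. III D. Then $1-\theta=O(\lambda)$, and Eqs. (6) and (7) give $n=O(\lambda^2)$ on $[0,1]$. Thus $Y(\tau)=1-\lambda+O(\lambda^2)$, and Eq. (22) yields $\Gamma/\lambda\to1$.

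Both $\tau$ and $|G'|$ equal $\lambda(1+O(\lambda))$, so $2^{-1/d_f}/\lambda\to1$. This completes the proof of Theorem 2. The estimate $\Gamma\sim\lambda$ agrees with the expansion of Ref. [8].

## IV. Conclusions

The monotonic relation between $q$ and $d_f$ observed in Ref. [3] holds for the period-doubling fixed point from the piecewise-linear limit up to the logistic map. That is, it holds for $-\infty<q\le0.244\ldots$ and $0<d_f\le0.538\ldots$. At small dimension it takes the explicit form $1-q\sim2^{1/d_f}\ln2$, and the right side is an upper bound for $1-q$ at every order.

We have not proved monotonicity for $z>2$. The linearized equations of Sec. III C are exact for all $z$. However, the geometric sums used to estimate them deteriorate as $\alpha\to1$, where the fixed point of $G$ becomes neutral. An extension to all orders would require estimates that are uniform in that limit.
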